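\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[On the $\Sigma^1$-invariant of pure virtual braid groups]{On the Bieri-Neumann-Strebel invariant of the pure virtual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the invariant $\Sigma^1$ and the first characteristic variety of the pure virtual braid group $vP_n$ and of its flat quotient $vP_n^+$. For $n\geq 4$ the complement of $\Sigma^1$ is a rational polyhedron that is not a finite union of subspheres. It is detected by the maximal metabelian quotient if and only if $n\leq 4$.
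\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated group. Its character sphere $S(G)$ consists of the rays $[\chi]=\R_{>0}\chi$ of non-zero homomorphisms $\chi:G\to\R$. The invariant $\Sigma^1(G)$ is the set of those $[\chi]$ for which the elements $g$ with $\chi(g)\geq 0$ span a connected subgraph of the Cayley graph of $G$, taken with respect to a finite generating set. It was introduced for metabelian groups by Bieri and Strebel \cite{BS1} and in general by Bieri, Neumann and Strebel \cite{BNS}. It decides which subgroups of $G$ above $G'$ are finitely generated.

Complete descriptions of $\Sigma^1$ are available for right-angled Artin groups \cite{MV}, for K\"ahler groups \cite{De} and for several groups of braid type. Orlandi-Korner treated the pure welded braid groups, that is, the pure symmetric automorphism groups of free groups \cite{OK}. Koban, McCammond and Meier treated the classical pure braid groups \cite{KMM}, and Pereiro and Sgobbi the braid groups of some surfaces \cite{PSg}. In the classical and in the welded case the complement of $\Sigma^1$ is a finite union of subspheres, each of which involves at most four strands. Here we settle the virtual case, in which both of these properties fail.

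The pure virtual braid group $vP_n$ comes from Kauffman's virtual knot theory \cite{Ka}. By Bardakov \cite{Ba} it has generators $x_{ij}$, where $1\leq i\neq j\leq n$, and defining relations
$$x_{ij}x_{ik}x_{jk}=x_{jk}x_{ik}x_{ij},\qquad x_{ij}x_{kl}=x_{kl}x_{ij}\qquad (i,j,k,l \hbox{ distinct}).$$
We write $vP_n^+$ for its quotient by the relations $x_{ij}x_{ji}=1$. These are the quasitriangular and the triangular group of Bartholdi, Enriquez, Etingof and Rains \cite{BEER}. For $n=3$ both groups are non-trivial free products \cite{BMVW}, \cite{SW1}, so $\Sigma^1$ is empty. Suciu and Wang computed resonance varieties for small $n$, found that the first resonance variety of $vP_4^+$ is not linear, and deduced that the groups are not $1$-formal for $n\geq 4$ \cite{SW1}. Their survey \cite{SW2} points out how little is known about these varieties in comparison with the classical and welded cases. To our knowledge $\Sigma^1$ has not been determined for any $n\geq 4$.

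Let $\omega$ be a homomorphism from $vP_n$ to an abelian group, written additively, and put $\omega_{ij}=\omega(x_{ij})$. We abbreviate the unordered pair $\{i,j\}$ to $ij$. It is \textbf{dead} if $\omega_{ij}=\omega_{ji}=0$ and \textbf{living} otherwise, and it is \textbf{split} if $\omega_{ij}+\omega_{ji}\neq 0$. We call $\omega$ \textbf{skew} if no pair is split; these are the homomorphisms that factor through $vP_n^+$. A path $i,k,j$ of distinct indices is \textbf{balanced} if
$$\omega_{ik}=\omega_{kj}=-\omega_{ki}=-\omega_{jk}.$$
We distinguish three linear types.
\begin{itemize}
\item[(T)] All living pairs lie in one set of three indices.
\item[(E)] For some pair $ij$, every path $i,k,j$ is balanced and every pair disjoint from $ij$ is dead.
\item[(M)] After renumbering, all living pairs lie in $\{1,2,3,4\}$ and the four paths of length two in the cycle $1,2,3,4,1$ are balanced.
\end{itemize}
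For a real character $\chi$ there are two more types. We write $\tw{p,q,r}$ for the statement that the minimum of $p,q,r$ is attained at least twice.
\begin{itemize}
\item[(S)] $\chi$ is skew, all living pairs contain one index $k$, and the numbers $\chi_{ik}$ are all $\geq 0$ or all $\leq 0$.
\item[(N)] $\chi$ is skew and, after renumbering, all living pairs lie in $\{1,2,3,4\}$ and
$$(a,b,c,d,e,f)=(\chi_{12},\chi_{23},\chi_{34},\chi_{41},\chi_{13},\chi_{24})$$
satisfies $e,f\geq 0$ and one of the following conditions:
\begin{itemize}
\item[(N1)] $0\leq a=c=d\leq b$;
\item[(N2)] $0\leq b\leq\min(a,c)$, $\tw{b+e,c,d}$ and $\tw{b+f,a,d}$;
\item[(N3)] $f=0$ and $0\leq a=b\leq\min(c,d)-e$;
\item[(N4)] $f=0$ and $0\leq c=d\leq\min(a,b)$;
\item[(N5)] $f=0$, $a,b\geq 0\geq c,d$, and $\tw{\theta,a,b}$, $\tw{\theta,-c,-d}$ for some $\theta\geq 0$;
\item[(N6)] $f=0$, $c,d\geq 0\geq a,b$, and $\tw{\theta,-a,-b}$, $\tw{\theta,c,d}$ for some $\theta\geq e$;
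\item[(N7)] $e=f=0$ and $a,c\geq 0\geq b,d$.
\end{itemize}
\end{itemize}

\medskip
{\bf Theorem A} {\it Let $n\geq 3$, let $G$ be $vP_n$ or $vP_n^+$, and let $[\chi]\in S(G)$. Then $[\chi]\notin\Sigma^1(G)$ if and only if $\chi$ is of one of the types} (T), (E), (M), (S), (N).

\medskip
In particular the complement of $\Sigma^1(G)$ is a rationally defined spherical polyhedron. To exclude characters from $\Sigma^1(G)$ we use cocycles with coefficients of rank one over a valued field, except for type (S), which needs a homology calculation in the Davis complex of a Coxeter group. For the converse we study fixed points of similarities of ultrametric spaces. This is a form of Brown's description of $\Sigma^1$ by $\R$-trees \cite{Br}, which was also the tool in \cite{OK}.

For a field $K$ and $t\in\Hom(G,K^*)$ let $K_t$ be the corresponding module of rank one. The first characteristic variety is the Zariski closed set
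$$\mathcal V(G,K)=\{t\in\Hom(G,K^*)\mid H^1(G,K_t)\neq 0\}.$$
Consider the skew characters $t$ whose living pairs lie in $\{1,2,3,4\}$ and which are given by
\begin{equation}\label{param}
\begin{gathered}
t_{12}=\frac{z-q}{z'-q},\qquad t_{23}=\frac{z-p-q-\kappa}{z'-p-q},\qquad t_{34}=\frac{z-p}{z'-p},\\
t_{41}=\frac{z}{z'+\kappa},\qquad t_{13}=\frac{p}{p+\kappa},\qquad t_{24}=\frac{q}{q+\kappa},
\end{gathered}
\end{equation}
where $z,z',p,q,\kappa\in K$ and all numerators and denominators are non-zero. Let $\mathcal N$ be the Zariski closure of the set of characters obtained from these by renumbering.

\medskip
{\bf Theorem B} {\it Let $n\geq 3$, let $G$ be $vP_n$ or $vP_n^+$, and let $K$ be an algebraically closed field. Then $\mathcal V(G,K)$ is the union of $\mathcal N$ and the subtori formed by the characters of $G$ of types} (T), (E) {\it and} (M).

\medskip
Valuations of points of characteristic varieties always give an upper bound for $\Sigma^1$, see \cite{BG}, \cite{De}, \cite{PS}. For our groups we can say exactly what this bound misses.

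\medskip
{\bf Corollary C} {\it Let $n\geq 3$ and let $G$ be $vP_n$ or $vP_n^+$.

a) A subgroup $H\supseteq G'$ is finitely generated if and only if no non-zero real character vanishing on $H$ is of one of the five types.

b) Identify $S(G)$ with $S(G/G'')$. Then $\Sigma^1(G/G'')\setminus\Sigma^1(G)$ consists of the rays of type} (S) {\it with at least four living pairs. Hence $\Sigma^1(G)=\Sigma^1(G/G'')$ if and only if $n\leq 4$.}

\medskip
Section \ref{examples} contains some examples. One of them shows that for $n\geq 4$ the complement of $\Sigma^1(G)$ is not a finite union of subspheres.

\section{Preliminary results}

\subsection{On the invariant $\Sigma^1$}

\begin{theorem}\cite{BNS}\label{bns}
Let $G$ be finitely generated. Then $\Sigma^1(G)$ is open in $S(G)$. A subgroup $H\supseteq G'$ is finitely generated if and only if $[\chi]\in\Sigma^1(G)$ for every $\chi\neq 0$ that vanishes on $H$. If $\pi:G\to Q$ is an epimorphism and $[\chi]\in S(Q)\setminus\Sigma^1(Q)$, then $[\chi\circ\pi]\notin\Sigma^1(G)$.
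\end{theorem}

Both $vP_n$ and $vP_n^+$ have an automorphism that inverts every $x_{ij}$. Hence their invariants, and those of their maximal metabelian quotients, are symmetric under $\chi\mapsto-\chi$.

We denote the distance in an ultrametric space by $|P,Q|$. Recall that the largest of the three distances between three points is attained at least twice. A \textbf{$\chi$-space} is a non-empty complete ultrametric space with an action of $G$ such that
$$|gP,gQ|=2^{-\chi(g)}|P,Q|.$$
By the contraction principle, every $g$ with $\chi(g)\neq 0$ has exactly one fixed point in it. The next lemma is Brown's criterion \cite{Br}, phrased in terms of the ends of the tree. We include a proof.

\begin{lemma}\label{criterion}
We have $[\chi]\in\Sigma^1(G)$ if and only if $G$ fixes a point in every $\chi$-space.
\end{lemma}

\begin{proof}
Suppose $[\chi]\in\Sigma^1(G)$ and let $P$ be a point of a $\chi$-space. Let $C$ be the maximum of $|P,sP|$ over a finite symmetric generating set, so that $|gP,gsP|\leq 2^{-\chi(g)}C$. For $r\in\chi(G)$ the elements with $\chi(g)\geq r$ span a connected graph. Hence $B_r=\{gP\mid\chi(g)\geq r\}$ has diameter at most $2^{-r}C$. The closures of the sets $B_r$ meet in one point, which is fixed because $gB_r=B_{r+\chi(g)}$.

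For the converse, let $D(g,g')$ be the infimum of the numbers $2^{-r}$ such that $g$ and $g'$ are joined by a path on whose vertices $\chi\geq r$. The function $D$ satisfies the strong triangle inequality, and left translation by $u$ multiplies it by $2^{-\chi(u)}$. Take the sequences $(g_k)$ with $D(g_k,g_l)\to 0$ as $k,l\to\infty$, with the pseudometric $\lim_k D(g_k,g'_k)$. Identifying sequences at distance zero and completing, we get a $\chi$-space. If $s$ is a generator with $\chi(s)>0$, then $(s^k)$ is the fixed point of $s$. So if $G$ has a fixed point, then $D(gs^k,s^k)\to 0$ for every $g$. For $\chi(g)\geq 0$ and large $k$ we can then pass from $g$ to $gs^k$, to $s^k$ and to $1$ through vertices with $\chi\geq 0$.
\end{proof}

\subsection{Similarities of ultrametric spaces}

We say that $g$ \textbf{passes through} $(P,P')$ if $gP=P'$, and we call $\chi(g)$ the \textbf{weight} of $g$.

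\begin{lemma}\label{metric}
In a $\chi$-space let $\alpha,\beta\in G$ have non-zero weights $p,q$ and fixed points $A,B$. Suppose that both pass through $(P,P')$, and put $h=|P,P'|$.

a) If $p>0$, then $|A,P|=h$ and $|A,P'|=2^{-|p|}h$. If $p<0$, the same holds with $P$ and $P'$ exchanged.

b) If $pq<0$ or $h=0$, then $|A,B|=h$. If $pq>0$ and $h>0$, then $|A,B|=2^{-\theta}h$, where $0<\theta\leq\infty$ and $\tw{\theta,|p|,|q|}$.

c) If $\delta$ has weight $0$ and passes through $(P,P')$, then it moves each of $P,P',A$ by exactly $h$. These three points have distance at least $h$ from every fixed point of $\delta$.
\end{lemma}

\begin{proof}
Part a) follows from $|A,P'|=2^{-p}|A,P|$, and b) follows from a). In c) the isometry $\delta$ moves $P$ and $P'=\delta P$ by $h$. If $h>0$, it therefore moves by $h$ every point at distance less than $h$ from one of them, and $A$ is such a point. If $h=0$, then $A=P$. Finally $|Q,\delta Q|\leq|Q,R|$ whenever $\delta R=R$.
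\end{proof}

\begin{lemma}\label{three}
Let $\alpha,\beta,\gamma$ have non-zero weights $p,q,r$ and fixed points $A,B,C$, where $|A,C|=|B,C|=1$ and $|A,B|=2^{-\theta}$. Suppose that $p=q=r$ or that $\alpha,\beta,\gamma$ pass through a common pair. Then $pq>0$. If $pr<0$ then $\tw{\theta,|p|,|q|}$, and if $pr>0$ then $\tw{\theta+|r|,|p|,|q|}$.
\end{lemma}

\begin{proof}
Since $\theta\geq 0$, the case $p=q=r$ is clear. Otherwise let $(P,P')$ be the common pair; then $h=|P,P'|>0$. If $pq<0$, Lemma \ref{metric} b) puts $C$ strictly nearer to one of $A,B$ than to the other. So $pq>0$. If $pr<0$, then $h=1$ and the same lemma applies.

If $pr>0$, one of $P,P'$, say $Z$, has distances $2^{-|p|}h$, $2^{-|q|}h$, $2^{-|r|}h$ from $A,B,C$. We must show that the largest of $2^{-\theta}|C,Z|$, $|A,Z|$, $|B,Z|$ is attained twice. If $|C,Z|=1$, these are the sides of the triangle $A,B,Z$. If not, then $|A,Z|=|B,Z|=\max(1,|C,Z|)$.
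\end{proof}

\section{Fixed points of the generators}\label{fixed}

The two \textbf{arrows} of an ordered pair $(i,j)$ are the upper arrow $x_{ij}$ and the lower arrow $x_{ji}^{-1}$. Their inverses are the lower and the upper arrow of $(j,i)$. A \textbf{triple} on the triangle $(i,j,k)$ consists of arrows $\alpha,\beta,\gamma$ of $(i,j)$, $(j,k)$, $(k,i)$. It is \textbf{admissible} if it contains both an upper and a lower arrow.

For $\alpha=x_{ij}$, $\beta=x_{jk}$, $\gamma=x_{ik}^{-1}$, the first defining relation says that
\begin{equation}\label{abelian}
\gamma^{-1}\alpha\ \hbox{ and }\ \gamma^{-1}\beta\ \hbox{ commute.}
\end{equation}
This condition is unchanged when $\alpha,\beta,\gamma$ are permuted or are all inverted. So the relations of the first kind say precisely that (\ref{abelian}) holds for all admissible triples.

Throughout this section $\omega$ is a homomorphism from $G=vP_n$ to an abelian group, and weights are values of $\omega$. We assume that $G$ acts on a set in such a way that {\it every element of non-zero weight has exactly one fixed point}. An arrow of non-zero weight is called living. Two elements of different weights pass through exactly one common pair of points. The path $j,k,i$ is balanced if and only if the four arrows of $(j,k)$ and $(k,i)$ have the same weight.

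\begin{lemma}\label{concurrent}
If two arrows of an admissible triple have different weights, then the third passes through their common pair.
\end{lemma}

\begin{proof}
Let the two arrows be $\alpha$ and $\gamma$. By (\ref{abelian}), $\gamma^{-1}\beta$ fixes the unique fixed point of $\gamma^{-1}\alpha$.
\end{proof}

\begin{lemma}\label{triangle}
Consider a triangle $(i,j,k)$.

a) If the four arrows of $(j,k)$ and $(k,i)$ fix a point $O$ and the path $j,k,i$ is not balanced, then both arrows of $(i,j)$ fix $O$.

b) If the weight of an arrow of $(i,j)$ differs from the weights of these four arrows, then all five pass through a common pair. In particular, if no side of the triangle is split, every triple whose weights are not all equal passes through a common pair.

c) Suppose that $ij$ is split and that $j,k,i$ is not balanced. Let $(U,U')$ be the common pair of the two arrows of $(i,j)$. Then some arrow of $(j,k)$ and some arrow of $(k,i)$, of different weights, both pass through $(U,U')$.
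\end{lemma}

\begin{proof}
Write $\alpha,\beta,\gamma$ for the upper arrows and $\bar\alpha,\bar\beta,\bar\gamma$ for the lower ones. Any two consecutive terms of $\beta,\bar\gamma,\bar\beta,\gamma$ form an admissible triple with $\alpha$, and any two consecutive terms of $\bar\beta,\gamma,\beta,\bar\gamma$ form one with $\bar\alpha$. Applying Lemma \ref{concurrent} along these sequences gives a) and b).

For c), note that each of $\{\beta,\bar\gamma\}$ and $\{\bar\beta,\gamma\}$ forms an admissible triple with both $\alpha$ and $\bar\alpha$. If the two arrows in one of these sets have different weights, their common pair is $(U,U')$ and we are done. So assume
$$\omega(\beta)=\omega(\bar\gamma)=p,\qquad\omega(\bar\beta)=\omega(\gamma)=q,\qquad p\neq q.$$
Let $V$ be the common pair of $\alpha,\bar\beta,\bar\gamma$ and $\bar V$ that of $\bar\alpha,\beta,\gamma$. Since $\omega(\alpha)\neq\omega(\bar\alpha)$, either $\omega(\alpha)\neq p$ and $\omega(\bar\alpha)\neq q$, or $\omega(\alpha)\neq q$ and $\omega(\bar\alpha)\neq p$. In the first case Lemma \ref{concurrent} shows that $\beta$ passes through $V$ and $\bar\beta$ through $\bar V$. Then $V$ and $\bar V$ are both common pairs of $\beta$ and $\bar\beta$, so $V=\bar V$. In the second case the same argument works with $\gamma$ and $\bar\gamma$. Hence $V=\bar V=(U,U')$, and $\beta,\gamma$ are as required.
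\end{proof}

A graph without two disjoint edges is a star or a triangle, apart from isolated vertices. So if $\omega$ is not of type (T), either the living pairs form a star with at least three leaves, or two of them are disjoint.

\begin{lemma}\label{star}
Suppose that the living pairs form a star with centre $k$ and at least three leaves, and that all living arrows fix a point $O$. Then $G$ fixes $O$.
\end{lemma}

\begin{proof}
An arrow on a pair not containing $k$ commutes with a living arrow, so it fixes $O$. Given an arrow $\gamma$ of $(k,i)$, choose a living arrow $\beta$ of some $(j,k)$ with $j\neq i$, and an arrow $\alpha$ of $(i,j)$ that makes the triple admissible. By Lemma \ref{concurrent}, $\gamma$ fixes $O$.
\end{proof}

\begin{proposition}\label{matching}
Suppose that $G$ has no fixed point, that $\omega$ is of neither type {\rm (E)} nor type {\rm (M)}, and that $12$ and $34$ are living. Then the arrows on $12$ and $34$ have a common fixed point $O$, all living pairs lie in $\{1,2,3,4\}$, and each of the pairs $13,23,24,14$ carries an arrow that moves $O$.
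\end{proposition}

\begin{proof}
The point $O$ exists because the arrows on $12$ commute with those on $34$. Call a pair good if its arrows fix $O$, and bad otherwise. A pair disjoint from a good living pair is good. So only $13,23,24,14$ can be bad, and at least one of them is.

If $ij$ were the only bad pair, all pairs disjoint from it would be dead, and all paths $i,k,j$ would be balanced by Lemma \ref{triangle} a). This is type (E). So there are at least two bad pairs.

Suppose that some living pair contains an index $k\geq 5$. Being good, it meets every bad pair, so it is $ik$ for an index $i$ that lies in all bad pairs. Let $ij$ be bad. By Lemma \ref{triangle} a) the path $i,k,j$ is balanced, so $jk$ is living and $j$ too lies in all bad pairs. This is impossible, as there are two of them.

Finally suppose that one of $13,23,24,14$ is good. By symmetry we may assume that $13$ is bad and $23$ is good. Then $1,2,3$ is balanced, so $23$ is living and $14$ is good. Thus the bad pairs are $13$ and $24$. Lemma \ref{triangle} a), applied to both of them, shows that $\omega$ is of type (M), a contradiction.
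\end{proof}

\section{Affine actions}\label{affine}

Let $K$ be a field. A derivation $\partial:G\to K_t$ is the same thing as an action $u\mapsto t(g)u+\partial(g)$ on $K$, and it is inner if and only if this action has a fixed point. We call $t(g)$ the multiplier of $g$. If $t(g)\neq 1$, then $g$ acts as a homothety and has exactly one fixed point, its centre.

Condition (\ref{abelian}) holds for three affine maps if two of them are equal, if they pass through a common pair, or if they have the same multiplier. Also, sending to $1$ all generators that involve an index outside a given set defines a homomorphism onto a smaller pure virtual braid group. In the following constructions, generators that are not mentioned act trivially.

\begin{lemma}\label{linear}
Let $n\geq 3$ and let $G$ be $vP_n$ or $vP_n^+$. Each of the tori of types {\rm (T), (E), (M)} in $\Hom(G,K^*)$ has the property that $H^1(G,K_t)\neq 0$ outside finitely many proper subtori.
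\end{lemma}

\begin{proof}
For type (T) on $\{1,2,3\}$, let all arrows of $(1,2)$, $(2,3)$, $(3,1)$ send $0$ to $1$. If $t_{12}\neq t_{23}$, then $x_{12}$ and $x_{23}$ agree only at $0$, so there is no fixed point.

For type (E), let $x_{ij},x_{ji}$ fix $0$, and for every $k\neq i,j$ let the four arrows of $(i,k)$ and $(k,j)$ act by one and the same map fixing $1$. In a triangle containing $ij$, two arrows of every triple are equal. Every other relation either involves only maps fixing $1$ or says that a map commutes with the identity. There is no fixed point if $t_{ij}\neq 1$ and some $t_{ik}\neq 1$ with $k\neq j$.

For type (M), let the arrows on $13$ and $24$ fix $0$, and let all arrows of $(1,2)$, $(2,3)$, $(3,4)$, $(4,1)$ act by one map fixing $1$. Again two arrows of every triple are equal, and arrows on disjoint pairs commute. There is no fixed point if $t_{13},t_{12}\neq 1$.

When $t$ is skew, all these actions factor through $vP_n^+$.
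\end{proof}

For a homothety with multiplier $t\neq 1$ put $y=1/(1-t)$. If its centre is $o$, then
\begin{equation}\label{centre}
\hbox{it passes through }(P,P')\iff o=P+(P'-P)y.
\end{equation}

\begin{lemma}\label{nonlinear}
Let $t$ be given by {\rm (\ref{param})}, and suppose that $\kappa$, $\lambda=z'-z$ and $\mu=\lambda+\kappa$ are non-zero. Then $H^1(vP_n^+,K_t)\neq 0$, and hence $H^1(vP_n,K_t)\neq 0$.
\end{lemma}

\begin{proof}
Give the arrows on $12$ and $34$ the centre $0$, those on $13$ and $24$ the centre $\mu$, and those on $23$ and $14$ the centre $\kappa$. Arrows on disjoint pairs commute. The numbers $y_{ij}=1/(1-t_{ij})$ satisfy
\begin{equation}\label{ys}
\begin{gathered}
\lambda y_{12}=z'-q,\quad\lambda y_{34}=z'-p,\quad\mu y_{23}=z'-p-q,\quad\mu y_{41}=z'+\kappa,\\
\kappa y_{13}=p+\kappa,\quad\kappa y_{31}=-p,\quad\kappa y_{24}=q+\kappa,\quad\kappa y_{42}=-q.
\end{gathered}
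\end{equation}
Therefore
\begin{equation}\label{four}
\begin{gathered}
\lambda y_{12}+\kappa y_{31}=\mu y_{23},\qquad\lambda y_{34}+\kappa y_{42}=\mu y_{23},\\
\lambda y_{34}+\kappa y_{13}=\mu y_{41},\qquad\lambda y_{12}+\kappa y_{24}=\mu y_{41}.
\end{gathered}
\end{equation}
These equations say that on each of the four triangles $y$ is an affine function of the centre. If this function is constant, the three multipliers are equal. If not, the three arrows pass through a common pair by (\ref{centre}). So (\ref{abelian}) holds and we have an action. It has no fixed point, since the three centres are distinct.
\end{proof}

\begin{proposition}\label{realise}
Let $G$ be $vP_n$ or $vP_n^+$, and let $\chi\neq 0$ be a real character of $G$ of type {\rm (T), (E), (M)} or {\rm (N)}. Then $[\chi]$ lies neither in $\Sigma^1(G/G'')$ nor in $\Sigma^1(G)$.
\end{proposition}

\begin{proof}
Let $K$ be the field of Hahn series with complex coefficients and real exponents. It is complete for its valuation $v$, and we put $|u,u'|=2^{-v(u-u')}$. An affine action with $v\circ t=\chi$ makes $K$ a $\chi$-space, and it factors through $G/G''$. By Lemma \ref{criterion} it suffices to find $t$ with $v\circ t=\chi$ and $H^1(G,K_t)\neq 0$.

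For the types (T), (E), (M), Lemma \ref{linear} provides $t$, since we are free to choose the leading coefficients of the coordinates of the torus.

For type (N) we choose the parameters in (\ref{param}). A \emph{generic} element of valuation $r$ is one whose leading coefficient avoids finitely many values, so that its sum with each of finitely many given elements of valuation $\geq r$ has valuation $r$. A unit is an element of valuation $0$. We also use that if $\tw{v(u),r,s}$, then there is $w$ with $v(w)=r$ and $v(w-u)=s$. In each case the choices are made in the order written.

(N1) Take $v(p)=a+e$, $v(q)=a+f$, $v(w)=b$, then $\kappa$ generic of valuation $a$, then $z=w+p+q+\kappa$, and $z'$ a generic unit.

(N2) Take $v(z)=d$, then $p$ with $v(p)=b+e$, $v(z-p)=c$, then $q$ with $v(q)=b+f$, $v(z-q)=a$, then $\kappa$ generic of valuation $b$, and $z'$ a generic unit.

(N3) Take $v(p)=\min(c,d)$, $v(p+\kappa)=\min(c,d)-e$, then $z$ with $v(z)=d$, $v(z-p)=c$, then $q$ generic of valuation $a$, and $z'$ a generic unit.

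(N4) Take $v(p)=\min(a,b)+e$, $v(p+\kappa)=\min(a,b)$, then $w$ with $v(w)=a$, $v(w-p-\kappa)=b$, then $q$ generic of valuation $c$, then $z=w+q$, and $z'$ a generic unit.

(N5) Take $v(p)=\theta+e$, $v(p+\kappa)=\theta$, then $w$ with $v(w)=a$, $v(w-p-\kappa)=b$, then $z'$ with $v(z'-p)=-c$, $v(z'+\kappa)=-d$, then $q$ a generic unit, and $z=w+q$.

(N6) Take $v(p)=\theta$, $v(p+\kappa)=\theta-e$, then $z$ with $v(z)=d$, $v(z-p)=c$, then $w$ with $v(w)=-a$, $v(w-p)=-b$, then $q$ a generic unit, and $z'=w+q$.

(N7) Take $w_1,w_2,w_3,w_4$ of valuations $a,-b,c,-d$, then $z$ a generic unit, and put $q=z-w_1$, $p=z-w_3$, $z'=p+q+w_2$, $\kappa=w_4-z'$.

Substitution in (\ref{param}) gives $v\circ t=\chi$ in every case. Adding elements of large valuation to $z'$ and $\kappa$ does not affect this, so we may assume $\kappa\lambda\mu\neq 0$ and apply Lemma \ref{nonlinear}.
\end{proof}

\section{One homological lemma}

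For type (S) we identify the Cayley graph of $vP_n^+$ with that of a Coxeter group. The relation between virtual braids and this Coxeter system is known, see \cite{GP} and \cite{BBD}. We then filter by height, in the manner of Bestvina and Brady \cite{BB}.

We need the following facts from \cite[Chapters 4, 7, 8]{Da}. If $(W,S)$ is a Coxeter system and $T\subseteq S$, then the subgroup $W_T$ generated by $T$ is a Coxeter group with the restricted Coxeter matrix. The Davis complex of $(W,S)$ is a contractible regular cell complex whose cells are the cosets $wW_T$ with $W_T$ finite, ordered by inclusion. The cell $wW_T$ has dimension $|T|$, and the $1$-skeleton is the Cayley graph.

\begin{lemma}\label{typeS}
Let $n\geq 3$ and let $\chi\neq 0$ be of type {\rm (S)}. Then $[\chi]$ lies neither in $\Sigma^1(vP_n^+)$ nor in $\Sigma^1(vP_n)$.
\end{lemma}

\begin{proof}
By Theorem \ref{bns} and symmetry, it is enough to treat $G=vP_n^+$ and an epimorphism $\chi:G\to\Z$ with $\chi_{in}>0$ and $\chi_{ij}=0$ for all $i,j<n$.

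Let $W$ be the Coxeter group with generators $s_{ab}$, $1\leq a\neq b\leq n$, and relations
$$s_{ab}^2=(s_{ab}s_{bc})^3=(s_{ab}s_{cd})^2=1\qquad(a,b,c,d\hbox{ distinct}).$$
View $s_{ab}$ as a directed edge from $a$ to $b$. Then $W_T$ is finite if and only if $T$ is a disjoint union of directed paths. Indeed, two edges with a common head or tail, or two opposite edges, generate an infinite dihedral group, longer directed cycles have type $\widetilde A$, and paths have type $A$.

Define a right action of $G$ on $W\times S_n$ by
$$(w,\pi)\cdot x_{ij}=(w\,s_{\pi(i)\pi(j)},\ \pi\circ(i\,j)).$$
The word $x_{ij}x_{ji}$ acts trivially, and generators with disjoint indices commute. If $\pi$ sends $i,j,k$ to $a,b,c$, then $x_{ij}x_{ik}x_{jk}$ and $x_{jk}x_{ik}x_{ij}$ multiply $w$ by $s_{ab}s_{bc}s_{ab}$ and $s_{bc}s_{ab}s_{bc}$ respectively, and both replace $\pi$ by $\pi\circ(i\,k)$. So the action is well defined. The same calculation shows that
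$$(g,\pi)\cdot s_{\pi(i)\pi(j)}=(g\,x_{ij},\ \pi\circ(i\,j))$$
defines an action of $W$ on $G\times S_n$. By induction on word length, $(1,\mathrm{id})\cdot g=(w,\pi)$ if and only if $(1,\mathrm{id})\cdot w=(g,\pi)$. Thus $g\mapsto w$ is an isomorphism of Cayley graphs, and it attaches to every vertex $w$ of the Davis complex $X$ a permutation $\pi$ and a height $\chi(g)$.

At a vertex with $\pi(n)=q$, the edges $s_{pq}$ go up and the edges $s_{qp}$ go down. The edges in $S_q=\{s_{ab}\mid a,b\neq q\}$ are horizontal and preserve the value $\pi(n)$. Let $X_r$ consist of the cells all of whose vertices have height $\geq r$, and let $L$ consist of the cells all of whose vertices have height exactly $r$. Each component of $L$ is the Davis complex of a coset of some $W_{S_q}$, so it is contractible.

Consider a cell of $X_r$ that lies neither in $L$ nor in $X_{r+1}$, and a vertex $w$ of it of height $r$. The cell has no edge going down from $w$, and exactly one going up. So it is $wW_{T\cup\{s_{pq}\}}$, where $W_T$ is finite and
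$$T\subseteq S_{p,q}=\{s_{ab}\in S_q\mid a\neq p\}.$$
Conversely, take such $w$, $p$ and $T$. The set $T\cup\{s_{pq}\}$ is a union of disjoint directed paths, one of which ends at $q$. Think of the index $i$ as placed at $\pi(i)$. The edges of the cell exchange indices at consecutive places of a path. Hence the height of a vertex of the cell is $r+\sum\chi_{in}$, the sum being over the indices $i$ placed after $n$ on the path ending at $q$. So the cell lies in $X_r$, and its vertices of height $r$ are those of the facet $wW_T$. Its other facets that contain a vertex of height $r$ are the cells $w'W_{T'\cup\{s_{pq}\}}$, one for each facet $w'W_{T'}$ of $wW_T$.

Let $Y$ be the complex whose cells are these pairs $(wW_T,p)$. It is a disjoint union of Davis complexes of cosets of the groups $W_{S_{p,q}}$, so its components are contractible. At least $n-1\geq 2$ of them lie over each component of $L$. Using chains modulo $2$, the preceding paragraph gives an exact sequence
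$$0\to C_*(L)\to C_*(X_r,X_{r+1})\to C_{*-1}(Y)\to 0,$$
whose connecting homomorphism is induced by the projection $Y\to L$. Hence for every $r\in\Z$
$$H_2(X_r,X_{r+1})=0,\qquad H_1(X_r,X_{r+1})\simeq\Ker(H_0(Y)\to H_0(L))\neq 0.$$
By induction and passage to the direct limit, $H_2(X,X_0)=0$. Thus $H_1(X_0,X_1)$ embeds in $H_1(X,X_1)\simeq\widetilde H_0(X_1)$, and $X_1$ is disconnected. Its $1$-skeleton is a translate of the graph spanned by the elements with $\chi\geq 0$, so $[\chi]\notin\Sigma^1(G)$.
\end{proof}

\section{Proof of Theorem A}\label{proofA}

One direction is given by Proposition \ref{realise} and Lemma \ref{typeS}. For the other, Theorem \ref{bns} allows us to assume $G=vP_n$. Suppose that $[\chi]\notin\Sigma^1(G)$ and that $\chi$ is of none of the types (T), (E), (M). By Lemma \ref{criterion} there is a $\chi$-space without a fixed point, and Section \ref{fixed} applies with $\omega=\chi$. When a triple passes through a common pair $(P,P')$, we call $|P,P'|$ its \textbf{size}.

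\medskip
I. Suppose that the living pairs form a star with centre $k$ and at least three leaves. We show that $\chi$ is of type (S).

Let $u,u',u''$ be living arrows of $(i,k)$, $(j,k)$, $(l,k)$ for distinct leaves $i,j,l$, with fixed points $Q,Q',Q''$. Choose an arrow $\delta$ of $(i,j)$ such that $\delta,u',u^{-1}$ is admissible, and let $h$ be the size of this triple. Since $\delta$ commutes with $u''$, it fixes $Q''$, and Lemma \ref{metric} gives
\begin{equation}\label{starineq}
|Q,Q'|\leq h=|Q,\delta Q|\leq|Q,Q''|.
\end{equation}
By symmetry equality holds throughout. Changing one arrow at a time, we see that the fixed points of any two living arrows at different leaves are at the same distance $\rho$. By Lemma \ref{star}, $\rho>0$. Now $|Q,Q'|=h$ and Lemma \ref{metric} b) show that the weights of $u$ and $u'$ have the same sign. So all living arrows of the pairs $(i,k)$ have weights of one sign.

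Suppose that $jk$ is split, and let $(U,U')$ be the common pair of the two arrows of $(j,k)$. By Lemma \ref{triangle} b), the arrows $u^{-1}$ and $u''^{-1}$ pass through $(U,U')$, as does $u'$. Lemma \ref{metric} b) gives $|Q,Q'|=|U,U'|$, so $|U,U'|=\rho$, and then $|Q,Q''|<\rho$. This is a contradiction. Thus $\chi$ is skew, and so of type (S).

\medskip
II. From now on two living pairs are disjoint, say $12$ and $34$. By Proposition \ref{matching} all living pairs lie in $\{1,2,3,4\}$. Let $O_1$ be the point fixed by the arrows on $12$ and $34$. We call $13,23,24,14$ the cross pairs, and on each of them we choose an arrow that moves $O_1$.

We write $O_2$ for the fixed point of a chosen living arrow on $13$ or $24$, and $O_3$ for that of a chosen living arrow on $23$ or $14$, whenever there is one. The arrows on the opposite pair fix the same point. Proposition \ref{matching} applies to any two disjoint living pairs, so $O_1,O_2,O_3$ are distinct if all six pairs are living.

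We record one observation. Suppose that $13$ and $23$ are dead and that $14,24,34$ are living and not split. Let $h$ and $h'$ be the sizes of triples on $(1,3,4)$ and $(2,3,4)$ that use the chosen arrows. The arrows on $13$ fix $O_2$ and those on $23$ fix $O_3$, so by Lemma \ref{metric}
$$0<|O_1,O_3|\leq h\leq|O_1,O_2|\leq h'\leq|O_1,O_3|.$$
Equality holds throughout, and Lemma \ref{metric} b) shows that
\begin{equation}\label{paw}
|O_1,O_2|=|O_1,O_3|>0\ \hbox{ and }\ \chi_{14},\chi_{24},\chi_{34}\hbox{ have the same sign.}
\end{equation}

\medskip
III. We show that $\chi$ is skew.

1) Suppose first that a split pair is opposite to a living pair. We may assume that it is $12$. Its two arrows have the common pair $(O_1,O_1)$. No living arrow on a cross pair fixes $O_1$, for otherwise both arrows on the opposite pair would fix $O_1$. So by Lemma \ref{triangle} c) the paths $2,3,1$ and $2,4,1$ are balanced. Put
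$$p=\chi_{23}=\chi_{31},\qquad q=\chi_{24}=\chi_{41}.$$
As $\chi$ is not of type (M), we have $p+q\neq 0$. Hence $4,1,3$ is not balanced, and the same argument shows that $34$ is not split. Put $c=\chi_{34}$. If $p=0$, then $\chi_{14}=-\chi_{24}\neq 0$ contradicts (\ref{paw}). So $p\neq 0$, and by symmetry $q\neq 0$.

Some arrow $\alpha$ of $(1,2)$ has weight different from $p$. By Lemma \ref{triangle} b) it passes through a pair $(P,P')$ together with the arrows of $(2,3)$ and $(3,1)$, and $h=|P,P'|>0$ because $O_2\neq O_3$. By Lemma \ref{metric}, the points $O_2$ and $O_3$ have distance $2^{-|p|}h$ from the same point $Z\in\{P,P'\}$, while $|O_1,Z|\neq 2^{-|p|}h$. Therefore $|O_1,O_2|=|O_1,O_3|$.

The triangles $(1,3,4)$ and $(2,3,4)$ have weights $(-p,c,q)$ and $(p,c,-q)$. By Lemma \ref{three}, $p$ and $q$ have opposite signs, and so $|p|\neq|q|$. Let $m=\min(|p|,|q|)$. In one of the two triangles the sign of $c$ is opposite to that of the other two weights, and Lemma \ref{metric} b) gives $|O_2,O_3|=2^{-m}|O_1,O_2|$. In the other triangle all signs agree. If its size is $h'$, then $|O_2,O_3|=2^{-m}h'$ and $|O_1,O_2|<h'$. This is a contradiction.

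2) It remains to exclude a split pair opposite to a dead pair. We may assume that $13$ is split and $24$ is dead. By 1), neither $12$ nor $34$ is split. Let $(U,U')$ be the common pair of the arrows $\gamma,\bar\gamma$ of $(3,1)$. The points $U$ and $U'$ are the fixed points of $\bar\gamma^{-1}\gamma$ and $\gamma\bar\gamma^{-1}$, so they are fixed by the arrows on $24$.

As $\chi$ is not of type (E), one of the paths $1,2,3$ and $1,4,3$ is not balanced, and by symmetry we may assume that it is the first. By Lemma \ref{triangle} c) there are arrows $\alpha$ of $(1,2)$ and $\beta$ of $(2,3)$, of different weights, that pass through $(U,U')$. We have $U\neq O_1$, since otherwise $U'=O_1$ and both arrows on $13$ would fix $O_1$.

Complete $\beta$ to an admissible triple $\beta,\zeta,\delta$ on $(2,3,4)$. Here $\zeta$ is living and fixes $O_1$, while $\delta$ has weight $0$. Let $(P,P')$ be the common pair of the triple and $h$ its size. By Lemma \ref{metric}, the points $O_1,P,P'$ are within distance $h$ of one another, and at distance at least $h$ from $U$ and from $U'$. So $|P,U|=|O_1,U|$ and $|P',U'|=|O_1,U'|$. Hence
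$$2^{-\chi(\beta)}=\frac{|P',U'|}{|P,U|}=\frac{|O_1,U'|}{|O_1,U|}=2^{-\chi(\alpha)},$$
a contradiction.

\medskip
IV. Finally we show that the skew character $\chi$ is of type (N). We use the notation $a,\ldots,f$ of the introduction, so $a,c\neq 0$. Fix also one arrow on each of $12$ and $34$. The triangles $(1,2,3)$, $(2,3,4)$, $(1,3,4)$, $(1,2,4)$ then carry triples of weights
$$(a,b,-e),\qquad(b,c,-f),\qquad(e,c,d),\qquad(a,f,d).$$
By Lemma \ref{triangle} b), each of them has a common pair unless its three weights are equal. Denote the sizes by $h_{123}$, $h_{234}$, $h_{134}$, $h_{124}$. By Lemma \ref{metric} c), two triangles that share a dead pair have the same size, namely the distance by which the arrow on that pair moves $O_1$. Some cross pair is living, since $\chi$ is not of type (M). Up to symmetry there are five cases.

1) Only $23$ is living among the cross pairs. All four sizes equal one number $h$. The arrow on $14$ fixes $O_3$, so $h\leq|O_1,O_3|$. Lemma \ref{metric} b), applied to $(1,2,3)$ and $(2,3,4)$, now gives $ab<0$ and $bc<0$. After a cyclic renumbering this is (N7).

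2) Only $14$ and $24$ are living among the cross pairs. By (\ref{paw}), $f$ and $d$ have opposite signs and $O_1$ is equally far from $O_2$ and $O_3$. This contradicts Lemma \ref{three} for the triangle $(1,2,4)$.

3) Only $23$ and $14$ are living among the cross pairs. Write $h_{123}=h_{134}=2^{\theta}|O_1,O_3|$. By Lemma \ref{metric} b), either $ab<0$ and $cd<0$, or else
$$ab>0,\quad cd>0,\quad\tw{\theta,|a|,|b|},\quad\tw{\theta,|c|,|d|}.$$
The same holds after any symmetry of the cycle $1,2,3,4$. If the signs of $a,b,c,d$ alternate, we have (N7). Otherwise we may assume $a,b>0$. If $c,d<0$, we have (N5). If $c,d>0$, then the minimum of $a,b,c,d$ is attained at least twice. After a rotation, either $a=b\leq\min(c,d)$, which is (N3), or $b=d\leq\min(a,c)$, which is (N2).

4) All pairs are living. Orient $ij$ from $i$ to $j$ when $\chi_{ij}>0$. In a transitively oriented triangle, call the edge from the source to the sink long. By Lemma \ref{metric} b), the point $O_m$ belonging to the long edge is strictly farther from the other two points than they are from each other. So the long edges of all transitive triangles belong to the same $O_m$.

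If one of the four indices were a source or a sink of the whole tournament, the three triangles containing it would be transitive, with long edges containing that index. These edges would all coincide, which is impossible. Up to isomorphism there is just one tournament on four vertices without source or sink, so after renumbering $a,b,c,d,e,f>0$. The long edges are $13$ and $24$. Rescale the metric so that $|O_1,O_2|=|O_3,O_2|=1$, and write $|O_1,O_3|=2^{-\theta}$. Lemma \ref{three} gives
\begin{equation}\label{system}
\tw{\theta,a,b},\quad\tw{\theta,b,c},\quad\tw{\theta+e,c,d},\quad\tw{\theta+f,a,d}.
\end{equation}
If $b=\theta$, this is (N2). If $b\neq\theta$, then $a=c=\min(b,\theta)$. Since $e>0$, it follows that $d=c$, and we have (N1).

5) Only $24$ is dead. We may assume $e>0$. The arrow on $24$ fixes $O_2$, so Lemma \ref{metric} gives
$$|O_1,O_3|\leq h_{124}=h_{234}\leq\min(|O_1,O_2|,|O_3,O_2|).$$
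Hence after rescaling $|O_1,O_2|=|O_3,O_2|=1$, $|O_1,O_3|=2^{-\theta}$ and $h_{124}=2^{\theta'-\theta}$ with $0\leq\theta'\leq\theta$. By Lemma \ref{three}, $ab>0$ and $cd>0$. If $a,b>0>c,d$, the same lemma gives (N5). If $a,b<0<c,d$, it gives (N6), with $\theta+e$ in place of $\theta$.

Otherwise, exchanging $2$ and $4$ if necessary, $a,b,c,d>0$. Lemmas \ref{three} and \ref{metric} b) give
$$\tw{\theta,a,b},\quad\tw{\theta',b,c},\quad\tw{\theta+e,c,d},\quad\tw{\theta',a,d}.$$
If $\theta'=\theta$, this is (\ref{system}) with $f=0$, and we conclude as in 4). If $\theta'<\theta$, then $m=\min(a,b,c,d)\leq\theta'<\theta$, so $c=d=m$ or $a=b=m$. The first alternative is (N4). In the second, $c\neq d$ because $\chi$ is not of type (E). So $\min(c,d)=\theta+e\geq a+e$, which is (N3). This completes the proof. \qed

\section{Proofs of Theorem B and Corollary C}

\subsection{Proof of Theorem B}

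Since $\mathcal V(G,K)$ is closed, it contains the tori and $\mathcal N$ by Lemmas \ref{linear} and \ref{nonlinear}. Conversely, take an affine action of $vP_n$ on $K$ without a fixed point, with multipliers $t$ of none of the types (T), (E), (M). Section \ref{fixed} applies with $\omega=t$. An arrow of multiplier $1$ is a translation, so it acts trivially as soon as it commutes with a living arrow.

Suppose that the living pairs form a star with at least three leaves. The arrows on pairs that avoid the centre act trivially. So by Lemma \ref{concurrent} living arrows at different leaves have the same fixed point, and Lemma \ref{star} gives a contradiction.

Hence we are in the situation of Proposition \ref{matching}. Every cross pair carries an arrow that acts non-trivially, so the pair opposite to a living pair is living.

Suppose that some pair is split. We may assume that it is $12$. As in III.1) of Section \ref{proofA}, the paths $2,3,1$ and $2,4,1$ are balanced. By Lemma \ref{triangle} b), the four arrows of $(2,3)$ and $(3,1)$ pass through a common pair. Having the same multiplier, they act by the same map $\beta$. Likewise the arrows of $(2,4)$ and $(4,1)$ act by one map $\eta$, which commutes with $\beta$. As $t$ is not of type (M), the multiplier of $\beta\eta$ is not $1$, and its centre $Q$ is fixed by $\beta$ and $\eta$. By Lemma \ref{triangle} a) the arrows on $34$ fix $Q$. So $Q$ is the point $O$ of Proposition \ref{matching}, and the cross pairs do not move it, a contradiction. Thus $t$ is skew.

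Suppose that all six pairs are living. The three centres are distinct, and after a translation they are $0,\mu,\kappa$, placed as in Lemma \ref{nonlinear}. Put $\lambda=\mu-\kappa$. Lemma \ref{triangle} b) and (\ref{centre}) give the equations (\ref{four}). Put
$$p=-\kappa y_{31},\quad q=-\kappa y_{42},\quad z'=\mu y_{41}-\kappa,\quad z=z'-\lambda.$$
Since $y_{ij}+y_{ji}=1$, the equations (\ref{four}) imply (\ref{ys}), so $t$ is given by (\ref{param}).

Otherwise, as $t$ is not of type (M), we may assume that the dead pairs in $\{1,2,3,4\}$ are $13$ and $24$. Let $o_1\neq o_3$ be the centres belonging to $12$ and $23$, and let $x_{13}$ translate by $\tau$. Applying (\ref{centre}) to $(1,2,3)$ and $(1,3,4)$ gives
$$\tau(y_{12}-y_{23})=o_3-o_1=\tau(y_{41}-y_{34}).$$
So $p=y_{12}-y_{23}=y_{41}-y_{34}$ is non-zero. In the same way $q=y_{41}-y_{12}\neq 0$. With $\kappa=0$, $z'=y_{41}$ and $z=z'-1$ we obtain (\ref{param}) again. \qed

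\subsection{Proof of Corollary C}

Part a) follows from Theorems A and \ref{bns}.

For b), Theorem \ref{bns} gives $\Sigma^1(G)\subseteq\Sigma^1(G/G'')$. By Theorem A and Proposition \ref{realise}, the difference consists of rays of type (S). Such a ray with at most two living pairs is of type (T). If it has three, then up to sign it satisfies (N5) with $b=c=\theta=0$. So at least four pairs must be living.

Conversely, let $\chi$ be of type (S) with at least four living pairs, and suppose $[\chi]\notin\Sigma^1(G/G'')$. Put $A=G'/G''$ and $\Lambda=\Z[G/G']$. By the description of the invariant of a metabelian group in terms of valuations (\cite{BS2}, \cite[Theorem 8.1]{BG}), there are a field $K$ with a real valuation $v$ and a ring homomorphism $t:\Lambda\to K$ that kills the annihilator of $A$, such that $v\circ t=\chi$ on $G/G'$. The sign convention does not matter, because the invariant is symmetric. We may take $K$ complete.

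Since $A$ is a finitely generated $\Lambda$-module, $\Hom_\Lambda(A,K_t)\neq 0$. Since $t\neq 1$, all cohomology of $G/G'$ with coefficients in $K_t$ vanishes, and so $H^1(G,K_t)\simeq\Hom_\Lambda(A,K_t)$. Thus $K$ is a $\chi$-space on which $G$ acts affinely without a fixed point.

Now apply part I of Section \ref{proofA}. The arrow $\delta$ in (\ref{starineq}) commutes with living arrows at two leaves other than $i$ and $j$. So it fixes two points at distance $\rho>0$, and being affine it is the identity. But it moves $Q$ by $\rho$, a contradiction. \qed

\section{Some examples}\label{examples}

1) Let $\chi:vP_n\to\Z$ send every $x_{ij}$ to $1$. All pairs are split and no path is balanced, so the only possible type is (T). Hence, for $n\geq 3$, the group $\Ker(\chi)$ is finitely generated if and only if $n\geq 4$.

\medskip
2) Let $n\geq 4$, let $G$ be $vP_n$ or $vP_n^+$, and let $V$ be the four-dimensional space of skew characters whose living pairs are among $12,23,34,14$. Take $\chi\in V$ with $abcd\neq 0$ and $[\chi]\notin\Sigma^1(G)$. If $\chi$ is of type (E) or (M), then $a,b,c,d$ are equal in pairs. Otherwise case IV.3) of Section \ref{proofA} applies. In both cases $abcd>0$.

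So $\Sigma^1(G)$ contains every ray of $V$ with $abcd<0$, while it misses the cone (N7), which has non-empty interior in $V$. A finite union of linear subspaces that contains this cone contains $V$. Therefore the complement of $\Sigma^1(G)$ is not a finite union of subspheres.

\medskip
3) Let $n\geq 5$, and let $\chi:G\to\Z$ send $x_{in}$ to $1$, $x_{ni}$ to $-1$ and the other generators to $0$. Then $\Ker(\chi)$ is not finitely generated, but by Corollary C its image in $G/G''$ is.

\begin{thebibliography}{99}

\bibitem{Ba} V. G. Bardakov, {\it The virtual and universal braids}, Fund. Math. 184 (2004), 1--18.

\bibitem{BBD} V. G. Bardakov, P. Bellingeri, C. Damiani, {\it Unrestricted virtual braids, fused links and other quotients of virtual braid groups}, J. Knot Theory Ramifications 24 (2015), 1550063.

\bibitem{BMVW} V. G. Bardakov, R. Mikhailov, V. V. Vershinin, J. Wu, {\it On the pure virtual braid group $PV_3$}, Comm. Algebra 44 (2016), 1350--1378.

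\bibitem{BEER} L. Bartholdi, B. Enriquez, P. Etingof, E. Rains, {\it Groups and Lie algebras corresponding to the Yang-Baxter equations}, J. Algebra 305 (2006), 742--764.

\bibitem{BB} M. Bestvina, N. Brady, {\it Morse theory and finiteness properties of groups}, Invent. Math. 129 (1997), 445--470.

\bibitem{BG} R. Bieri, J. R. J. Groves, {\it The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. 347 (1984), 168--195.

\bibitem{BNS} R. Bieri, W. D. Neumann, R. Strebel, {\it A geometric invariant of discrete groups}, Invent. Math. 90 (1987), 451--477.

\bibitem{BS1} R. Bieri, R. Strebel, {\it Valuations and finitely presented metabelian groups}, Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{BS2} R. Bieri, R. Strebel, {\it A geometric invariant for modules over an abelian group}, J. Reine Angew. Math. 322 (1981), 170--189.

\bibitem{Br} K. S. Brown, {\it Trees, valuations, and the Bieri-Neumann-Strebel invariant}, Invent. Math. 90 (1987), 479--504.

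\bibitem{Da} M. W. Davis, {\it The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{De} T. Delzant, {\it L'invariant de Bieri-Neumann-Strebel des groupes fondamentaux des vari\'et\'es k\"ahl\'eriennes}, Math. Ann. 348 (2010), 119--125.

\bibitem{GP} E. Godelle, L. Paris, {\it $K(\pi,1)$ and word problems for infinite type Artin-Tits groups, and applications to virtual braid groups}, Math. Z. 272 (2012), 1339--1364.

\bibitem{Ka} L. H. Kauffman, {\it Virtual knot theory}, European J. Combin. 20 (1999), 663--690.

\bibitem{KMM} N. Koban, J. McCammond, J. Meier, {\it The BNS-invariant for the pure braid groups}, Groups Geom. Dyn. 9 (2015), 665--682.

\bibitem{MV} J. Meier, L. VanWyk, {\it The Bieri-Neumann-Strebel invariants for graph groups}, Proc. London Math. Soc. 71 (1995), 263--280.

\bibitem{OK} L. A. Orlandi-Korner, {\it The Bieri-Neumann-Strebel invariant for basis-conjugating automorphisms of free groups}, Proc. Amer. Math. Soc. 128 (2000), 1257--1262.

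\bibitem{PS} S. Papadima, A. I. Suciu, {\it Bieri-Neumann-Strebel-Renz invariants and homology jumping loci}, Proc. London Math. Soc. 100 (2010), 795--834.

\bibitem{PSg} C. de Miranda e Pereiro, W. Sgobbi, {\it The BNS invariants of the braid groups and pure braid groups of some surfaces}, arXiv:2308.12377.

\bibitem{SW1} A. I. Suciu, H. Wang, {\it Pure virtual braids, resonance, and formality}, Math. Z. 286 (2017), 1495--1524.

\bibitem{SW2} A. I. Suciu, H. Wang, {\it The pure braid groups and their relatives}, in: Perspectives in Lie Theory, Springer, 2017; arXiv:1602.05291.

\end{thebibliography}

\end{document}
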